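# Real Multi-gap Phases under Non-periodic Boundary Conditions: A Complete Classification in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbitals on inequivalent symmetry centers make a real Bloch Hamiltonian non-periodic. For three bands in two dimensions this is known to fix the parity of the Euler class. We solve the classification problem of which that rule is a special case. For any number $N\ge3$ of bands, any set of open gaps and any orbital positions, we determine all gapped phases in two and three dimensions, with no assumption on orientability or on weak invariants. A phase is specified by the characteristic classes of its band groups, which obey a single Whitney sum rule, and by one element of an abelian group that we give in closed form. It follows that the lattice places no constraint on the Euler class of a band pair once $N\ge5$. The periodicity of the Hopf invariant depends on Zak phases as well as on Euler classes. Three-band lattices of kagome type support half-integer Hopf charges, for which we give finite-range models.

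## I. Introduction

A topological invariant of a band structure records something that cannot be undone while a gap stays open. When $\mathcal C_2\mathcal T$ symmetry in two dimensions, or spinless $\mathcal{PT}$ symmetry in any dimension, makes the Bloch Hamiltonian real, the invariants depend on how all the bands are grouped [1–3]. An isolated pair of bands can carry an Euler class, which prevents its nodes from annihilating. Three-dimensional systems can also carry Hopf and Pontryagin invariants [4–6].

Orbital positions enter through the Brillouin zone boundary conditions (BZBCs). Following the observation of an odd Euler class in a kagome lattice [7], Alsaiari, Bouhon, Slager and Ünal [8] enumerated the BZBCs of two-dimensional three-band systems. They showed that the Euler class is odd for exactly one type, called 2bII. Their classification concerns the parity of one invariant in orientable phases, and extensions to more bands and dimensions were only outlined. Dai and Zhao [9] subsequently described the twisting by Stiefel–Whitney classes of the total Bloch bundle, which constrain those of the valence and conduction bands.

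Such constraints do not decide when two Hamiltonians are in the same phase. That question has been answered under various restrictions: for orientable bands with periodic Hamiltonians in two dimensions [3], for a single gap [10], and for periodic three- and four-band models in three dimensions [4–6]. The broadest multi-gap result is due to Lim, Bzdušek and Yang [11], who treat arbitrary band partitions in ten symmetry classes and up to four dimensions. They compute homotopy groups, and so classify Hamiltonians that are trivial on all lower-dimensional subtori. This excludes nonzero Zak phases, weak Euler classes and twisted total bundles.

Here we remove all of these restrictions for real Hamiltonians in two and three dimensions. We compare two Hamiltonians through a momentum-dependent rotation, taken modulo rotations that preserve the band groups. This method has been used for maps into simply connected homogeneous spaces [12,13]. Our contribution is to carry it out for every real flag manifold and every twisting, and to evaluate the result explicitly.

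Section II defines the lattice invariants and the band data. Section III states the classification, and Sec. IV derives its consequences for Euler parity and Hopf invariants. We conclude in Sec. V. The appendices contain the proof.

## II. Euler Class and Boundary Conditions

### A. Lattice invariants

We use reduced momenta, so that the reciprocal lattice is $\mathbb Z^d$ and the Brillouin zone is the torus $T^d$. In the real gauge of Ref. [8], the $N\times N$ Hamiltonian obeys

$$H(k+G)=V(G)^{\top}H(k)V(G),\tag{1}$$

where $V:\mathbb Z^d\to O(N)$ is a homomorphism. Real vectors with $v(k+G)=V(G)^\top v(k)$ are the sections of the *total Bloch bundle* $\mathcal V$.

An orbital on a symmetry center has reduced position $x/2$ with $x\in\mathbb Z_2^d$. It contributes the entry $(-1)^{x\cdot G}$ to $V(G)$ and a line bundle $L_x$ to $\mathcal V$. Two orbitals exchanged by the symmetry contribute a rotation block. This block defines a trivial bundle, since its angle can be interpolated linearly in $k$.

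We identify $H^1(T^d;\mathbb Z_2)$ with $\mathbb Z_2^d$ and write $\wedge$ for the cup product, so $x\wedge x=0$. Classes of degree two are numbers for $d=2$. For $d=3$ they are vectors, $\wedge$ is the cross product, and the pairing with degree one is the dot product. The first two Stiefel–Whitney classes of $\mathcal V$ are

$$u=\sum_\alpha x_\alpha,\qquad w=\sum_{\alpha<\beta}x_\alpha\wedge x_\beta,\tag{2}$$

with sums over the orbitals on symmetry centers. For three such orbitals,

$$w=(x_1+x_2)\wedge(x_1+x_3).\tag{3}$$

Thus $w\neq0$ exactly when they occupy three different centers. In two dimensions this is Type 2bII of Ref. [8], while Types 1, 2a and 2bI have $w=0$.

### B. Band data

Fix a partition $N=p_1+\dots+p_m$, with $m\ge2$, of the bands into groups. A *phase* is a path component of the space of continuous real symmetric $H(k)$ that obey Eq. (1) and have a gap between consecutive groups at every $k$. No other symmetry is imposed. After spectral flattening, $H$ is the same thing as an ordered orthogonal splitting

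$$\mathcal V=E_1\oplus\dots\oplus E_m .$$

Each group has a Zak vector $z_i=w_1(E_i)$, which lists its Zak phases in units of $\pi$, and a class $s_i=w_2(E_i)$. We call a group

- a *single* if $p_i=1$;
- an *Euler pair* if $p_i=2$ and $z_i=0$;
- a *twisted pair* if $p_i=2$ and $z_i\ne0$;
- a *triple* if $p_i=3$.

An oriented Euler pair has an Euler class $\chi_i$, which is an integer for $d=2$ and an integer vector for $d=3$.

The *band data* of $H$ consist of all $z_i$, $s_i$ and $\chi_i$, with each $\chi_i$ taken up to sign. There is one exception. If every group is an Euler pair with $\chi_i\neq0$, we orient the pairs compatibly with a fixed orientation of $\mathcal V$ and allow only even numbers of sign changes.

Band data are *admissible* if two conditions hold. First, $s_i=0$ for a single, $s_i\equiv\chi_i \pmod 2$ for an Euler pair, and $s_i=z_i\wedge y$ for some $y$ for a twisted pair. Second,

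$$\sum_i z_i=u,\qquad \sum_i s_i+\sum_{i<j}z_i\wedge z_j=w.\tag{4}$$

Equation (4) is the Whitney formula [9,14].

Finally, we attach a set $Y\subset\mathbb Z_2^d$ of *markers* to the band data. It contains

- $z_i$, for each group with $p_i\ne2$;
- both solutions $y$ and $y+z_i$ of $z_i\wedge y=s_i$, for each twisted pair;
- $0$, for each Euler pair with $\chi_i=0$.

A marker is the Zak vector of a single band that can be split off from its group (Appendix A). We set

$$D=\operatorname{span}\{y+y':\ y,y'\in Y\}\subset\mathbb Z_2^d .\tag{5}$$

## III. Classification of Real Multi-gap Phases

### A. Relative invariants

Two flattened Hamiltonians with equal band data are related by $H'=gHg^\top$, where the *rotation field* $g(k)\in SO(N)$ obeys Eq. (1). To measure $g$, take $\mathcal V\times[0,1]$ and glue its ends with $g$. This gives a bundle $\mathcal V_g$ over $T^d\times S^1$. Let $t$ generate the first cohomology of $S^1$, and define

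$$w_2(\mathcal V_g)=w+\sigma(g)\wedge t,\qquad \nu(g)=\tfrac12\int p_1(\mathcal V_g),\qquad \epsilon(g)=\int e(\mathcal V_g).\tag{6}$$

Here $\sigma(g)\in\mathbb Z_2^d$, and $p_1(\mathcal V_g)$ and $e(\mathcal V_g)$ are the Pontryagin and Euler classes. The number $\nu$ is used only for $d=3$. The number $\epsilon$ is used only for $d=3$, $N=4$ and $u=0$.

The component $\sigma_j$ records whether $g$ makes an odd number of full turns along the $j$th direction. By Chern–Weil theory, up to an overall sign convention,

$$\nu(g)=\frac1{48\pi^2}\int_{\rm BZ}\operatorname{tr}\,(g^\top dg)^3 .$$

These quantities are not yet invariants of $H'$, because $g$ can be multiplied by any rotation field that preserves the groups of $H$. Appendix C shows that the resulting ambiguity in $(\sigma,\nu)$ is generated by the following elements, where a bar denotes reduction modulo 2:

- **(K1)** $(\sigma,0)$ with $\sigma\in D$;
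- **(K2)** $(\bar\lambda,\ \chi_i\cdot\lambda)$ with $\lambda\in\mathbb Z^d$, for each Euler pair;
- **(K3)** all $(\sigma,\nu)$ with $\nu\equiv s_i\cdot\sigma\pmod2$, for each triple;
- **(K4)** all $(\sigma,\nu)$, if some $p_i\ge4$.

For $d=2$ the entry $\nu$ is dropped. When $\epsilon$ is defined it vanishes on these generators, except when there are two Euler pairs. In that case the generator (K2) of one pair has $\epsilon=\chi_j\cdot\lambda$, where $j$ labels the other pair.

### B. Classification for any number of bands

We write $\gcd\chi$ for the greatest common divisor of the components of $\chi$, and set $\mathbb Z_0=\mathbb Z$.

**Theorem.** *Let $d\in\{2,3\}$ and $N\ge3$. Fix any BZBC and any band partition.*

1. *Band data are realized if and only if they are admissible. Every phase contains a Hamiltonian with finite-range hopping.*
2. *Two flattened Hamiltonians with equal band data, $H$ and $gHg^\top$, are in the same phase if and only if the invariants (6) of $g$ lie in the subgroup generated by (K1)–(K4).*
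3. *Once a reference phase is chosen, the phases with given band data correspond one-to-one to the elements of an abelian group $A$. For $d=2$, $A=0$ if there is an Euler pair or a group with $p_i\ge3$, and $A=\mathbb Z_2^2/D$ otherwise. For $d=3$, $A$ is given in Table I.*

**Table I.** The group $A$ in three dimensions.

| Row | Bands and lattice | Band groups | $A$ |
|---|---|---|---|
| 1 | $N\ge5$, or $N=4$ with $u\ne0$ | some $p_i\ge4$ | $0$ |
| 2 | as above | $\max p_i=3$ | $\mathbb Z_2$ if all triples and Euler pairs have the same $s_i=s$ and $s\cdot D=0$; otherwise $0$ |
| 3 | as above | $\max p_i=2$, at least one Euler pair | $\mathbb Z_n$, with $n$ from Eq. (7) |
| 4 | as above | only singles and twisted pairs | $(\mathbb Z_2^3/D)\oplus\mathbb Z$ |
| 5 | $N=3$ | an Euler pair | $\mathbb Z_{\gcd\chi}$ |
| 6 | $N=3$ | no Euler pair | $(\mathbb Z_2^3/D)\oplus\mathbb Z$ if $w=0$; $\mathbb Z$ if $w\ne0$ |
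| 7 | $N=4$, $u=0$ | a triple | $\mathbb Z$ |
| 8 | $N=4$, $u=0$ | two Euler pairs | $\mathbb Z_{\gcd(\chi_1+\chi_2)}\oplus\mathbb Z_{\gcd(\chi_1-\chi_2)}$ |
| 9 | $N=4$, $u=0$ | exactly one Euler pair | $\mathbb Z\oplus\mathbb Z_{\gcd\chi}$ |
| 10 | $N=4$, $u=0$ | only singles and twisted pairs | $(\mathbb Z_2^3/D)\oplus\mathbb Z^2$ if $w=0$; $\mathbb Z^2$ if $w\neq0$ |

In row 3, label the Euler pairs $1,\dots,r$ and let $c$ be the gcd of all components of $\chi_1,\dots,\chi_r$. If $c=0$ then $n=0$. Otherwise

$$n=\begin{cases}2c&\text{if all }\chi_i/c\text{ agree mod }2\text{ and }(\chi_1/c)\cdot D=0,\\ c&\text{otherwise.}\end{cases}\tag{7}$$

The lattice enters only through $N$, $u$ and $w$. For periodic Hamiltonians, rows 5 and 8 reduce to the Hopf–Euler classification [4,6], which rests on Pontryagin's classification of maps $T^3\to S^2$ [15,16]. When all weak invariants vanish, the table reduces to the third homotopy groups of real flag manifolds, the case treated in Ref. [11].

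## IV. Euler Parity and Hopf Invariants

### A. Parity for any number of bands

**Corollary.** *For $d=2,3$, the Euler classes available to an isolated Euler pair are exactly the following.*

- *For $N=3$: all $\chi\equiv w\pmod2$.*
- *For $N=4$: all $\chi$ if $u=0$ and the other two bands form one group. Otherwise, all $\chi$ with $\chi\equiv w+u\wedge y$ for some $y$.*
- *For $N\ge5$: all $\chi$, on every lattice and for every grouping of the other bands.*

*Proof.* By the Theorem, $\chi$ occurs exactly when the other groups can form a bundle $F$ with $w_1(F)=u$ and $w_2(F)=w+\bar\chi$.

For $N=3$, $F$ is a line bundle, so $w_2(F)=0$. For $N=4$, either $F$ is an Euler pair, whose $w_2$ is arbitrary, or $F=L_y\oplus L_{y+u}$ by Lemma 1 in Appendix A.

For $N\ge5$, write $w+\bar\chi=y\wedge y'$, which is always possible for $d\le3$. Take $F$ to be $L_{u+y}\oplus L_{u+y'}\oplus L_{u+y+y'}$ plus trivial lines. It has the required classes, and its lines can be grouped in any way. ∎

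The first case, for $d=2$, is the parity rule of Ref. [8]. In two dimensions the lattice alone fixes the parity in only one other situation: the partition $2+1+1$, in any order, with $u=0$.

### B. Three bands in two dimensions

Shifting the origin by half a lattice vector, we may assume $u=0$. This leaves $w$ unchanged. For the partition $2+1$, the orientable phases are labeled completely by $|\chi|$, with $\chi\equiv w$.

If the single band has Zak vector $z\ne0$, the pair is twisted and $D=\operatorname{span}(z,y)$ with $z\wedge y=w$. There are two cases.

- For $w=0$ there are two phases for each $z$, with identical band data. This agrees with the known count of nematic textures on a torus [17,18].
- For $w=1$ there is one phase for each $z$. Hence every non-orientable phase of a Type 2bII lattice is one of its three atomic limits.

With both gaps open, Eq. (4) reads $z_1\wedge z_2=w$, and $D=\operatorname{span}(z_1,z_2)$. For $w=0$ this gives $4+9\cdot2=22$ phases, corresponding to commuting pairs of quaternion charges [19] up to conjugation. For $w=1$ it gives six phases, the six orderings of the orbital energies.

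### C. Hopf invariants in three dimensions

Row 5 extends the Hopf–Euler classification to odd Euler classes. When $w\ne0$ the Hopf invariant takes an odd number of values. For a stack of $\chi=1$ layers it disappears.

With more bands, the Hopf invariant also depends on Zak phases. Take a periodic five-band model with partition $2+1+1+1$ and $\chi=(0,0,2)$. If all singles have $z_i=0$, then $A=\mathbb Z_4$. If two of them have $z_i=(0,0,1)$, then $A=\mathbb Z_2$. The direct product of group-wise and global charges found for homotopy groups [11] therefore does not persist on the torus.

Orbital positions can also remove a strong invariant. For an Euler pair and a triple, row 2 and Eq. (4) give $A=\mathbb Z_2$ if $w=0$, and $A=0$ otherwise.

They can refine one as well. For three bands, a unit Hopf texture confined to a ball in the Brillouin zone has $\nu=\pm2$, so the Hopf charge is $\nu/2$. If $w=0$, then $\nu$ is always even. In row 6 with $w\ne0$, however, $\nu$ is a complete relative invariant and takes every integer value. *Half-integer Hopf charges occur in three-band systems precisely when the orbitals occupy three different centers.* The mechanism is the one that gives fractional instanton numbers on a twisted torus [20,21].

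To realize these phases, take stacked kagome layers with

$$V(\hat e_1)=\operatorname{diag}(-1,1,-1),\qquad V(\hat e_2)=\operatorname{diag}(1,-1,-1),\qquad V(\hat e_3)=\mathbb 1 .$$

The vector

$$\mathbf n=(\cos\pi k_1,\ \cos\pi k_2,\ \sin\pi k_1\sin\pi k_2)$$

is a nowhere vanishing section of $\mathcal V$. Its direction maps the unit square into the upper hemisphere, and the boundary of the square winds once around the equator. Its solid angle is therefore $\pm2\pi$, and the plane $\mathbf n^\perp$ has $\chi=(0,0,\pm1)$.

For $\ell\in\mathbb Z$, put $q_0=\cos\pi\ell k_3$ and $\mathbf q=\mathbf n\sin\pi\ell k_3$. Define

$$R=(q_0^2-|\mathbf q|^2)\mathbb 1+2\mathbf q\mathbf q^\top+2q_0[\mathbf q]_\times,\qquad H_\ell=R\,\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)\,R^\top,\tag{8}$$

where $[\mathbf q]_\times\mathbf v=\mathbf q\times\mathbf v$ and $\varepsilon_1<\varepsilon_2<\varepsilon_3$.

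The matrix $H_\ell$ is a trigonometric polynomial obeying Eq. (1). Since $R$ equals $q_0^2+|\mathbf q|^2>0$ times a rotation, both gaps are open. Rescaling $|\mathbf n|$ to 1 deforms this rotation into the rotation by $2\pi\ell k_3$ about $\mathbf n$, which has $\nu=\pm\ell$ by Eq. (B1) below.

All $H_\ell$ thus share the band data of the atomic limit $H_0$, and they represent each phase with these data exactly once. The phases remain distinct if only one of the two gaps is kept. Odd $\ell$ gives half-integer Hopf charge.

### D. Beyond three dimensions

For $d\ge4$, conditions on two-dimensional slices no longer suffice. For three bands the missing condition can be found exactly.

**Proposition.** *For $N=3$ and any $d\ge2$, a class $e\in H^2(T^d;\mathbb Z)$ is the Euler class of an Euler pair if and only if $e\equiv w\pmod 2$ and $e\wedge e=0$.*

*Proof.* If $\mathcal V=P\oplus L_u$ with $P$ oriented, then $w=\bar e$ and $p_1(\mathcal V)=e\wedge e$. The latter vanishes because $\mathcal V$ is flat and $H^4(T^d;\mathbb Z)$ has no torsion.

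For the converse, tensor $\mathcal V$ with $L_u$. This changes neither $w$ nor Euler classes, and gives $\mathcal V\cong L_x\oplus L_y\oplus L_{x+y}$ with $w=x\wedge y$. By the normal form of integer skew forms, $e\wedge e=0$ implies $e=\kappa\,\alpha\wedge\beta$, where $\alpha,\beta$ are part of a lattice basis. They define a projection $f:T^d\to T^2$.

If $w\ne0$, then $\kappa$ is odd and $\bar\alpha,\bar\beta$ span the same plane as $x,y$. So $\mathcal V$ is the pullback of a Type 2bII bundle. If $w=0$, then $\kappa$ is even and $\mathcal V$ has the form $L_0\oplus L_{x'}\oplus L_{x'}$, which is trivial. In both cases, pull back the two-dimensional phase with $\chi=\kappa$ along $f$. ∎

For example, $e=2(dk_1\wedge dk_2+dk_3\wedge dk_4)$ passes the parity test on every slice of a periodic model, yet no three-band Hamiltonian realizes it.

## V. Discussion and Conclusion

We have classified all real multi-gap phases with at least three bands in two and three dimensions. Part 2 of the Theorem is also a test for whether two given models can be connected without closing a gap. One compares their band data, constructs a rotation field relating them, and evaluates Eq. (6).

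The result bears on the remark in Ref. [8] that quench linking numbers do not extend directly to non-orientable phases. A twisted pair is always a sum of two line bundles, so all its nodes can be removed. In two dimensions it has no integer invariant for a linking number to measure. For three bands, what remains beyond the Zak vector is one bit when $w=0$ and nothing when $w=1$.

We have not derived dynamical or boundary signatures of the relative invariants. Additional crystalline symmetries, and the full classification for $d\ge4$, are also outside our scope. The models (8) offer a concrete starting point for seeking observable effects of half-integer Hopf charge.

## Appendix A: Real bundles over the Brillouin torus

**Lemma 1.** *Let $E$ be a real bundle of rank $p$ over $T^d$, $d\le3$, with $z=w_1(E)$ and $s=w_2(E)$.*

*(a) If $p=1$, then $E\cong L_z$. If $p=2$ and $z=0$, then $E$ is classified by $\pm\chi$. Every $\chi$ occurs, and $s=\bar\chi$.*

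*(b) If $p=2$ and $z\neq0$, then $s=z\wedge y$ for some $y$, and $E\cong L_y\oplus L_{y+z}$.*

*(c) If $p\ge3$, then $E$ is classified by $(z,s)$, and all values occur. Explicitly, $E\cong P\oplus L_z\oplus\mathbb R^{p-3}$, where $P$ is any oriented plane bundle with $\bar\chi_P=s$.*

*Proof.* Part (a) is standard [14].

For (b), plane bundles with $w_1=z$ are classified by their twisted Euler class in $H^2(T^d;\mathbb Z^{z})$, up to sign. Here $\mathbb Z^z$ is the orientation local system, and the class reduces to $w_2$ modulo 2. This class is also used for non-orientable bands in Ref. [22].

Choose a lattice basis with $z=(1,0,\dots,0)$. The twisted cohomology of the first circle is $\mathbb Z_2$ in degree one and zero otherwise. The Künneth formula gives

$$H^j(T^d;\mathbb Z^z)\cong H^{j-1}(T^{d-1};\mathbb Z_2).\tag{A1}$$

Reduction modulo 2 maps this group injectively onto $z\wedge H^{j-1}(T^d;\mathbb Z_2)$. Hence $s=z\wedge y$ for some $y$, and $s$ determines $E$. The bundle $L_y\oplus L_{y+z}$ has the same $z$ and $s$.

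For (c), the map $(w_1,w_2):BO(p)\to K(\mathbb Z_2,1)\times K(\mathbb Z_2,2)$ is an isomorphism on $\pi_1$, $\pi_2$ and $\pi_3$, because $\pi_1SO(p)=\mathbb Z_2$ and $\pi_2SO(p)=0$. It is onto on $\pi_4$. It therefore induces a bijection on homotopy classes of maps from any complex of dimension at most three. The displayed bundle has classes $(z,s)$. ∎

## Appendix B: Rotation fields

For any bundle $E$, let $\mathcal G(E)$ be the group of homotopy classes of its orthogonal automorphisms of determinant $+1$. Define $\sigma$ and $\nu$ as in Eq. (6), with $E$ in place of $\mathcal V$. Define $\epsilon$ in the same way when $E$ is oriented of rank four.

These maps are homomorphisms. Two automorphisms define a bundle over $T^d\times(S^1\vee S^1)$, and the loop representing their product is homologous to the sum of the two circles. By the Whitney formulas, $\sigma$ and $\nu$ are unchanged when an automorphism of a summand is extended by the identity.

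We use two kinds of elementary fields.

*Plane rotations.* Let $P\subset E$ be an oriented plane bundle with Euler class $\chi$. For $\lambda\in\mathbb Z^d$, let $\rho_\lambda$ rotate $P$ by the angle $2\pi\lambda\cdot k$ and fix its complement. The glued plane bundle has Euler class $\chi+\lambda\wedge t$, for a suitable sign of $t$. Its $w_2$ is the reduction of this class, and its Pontryagin class is the square. With a fixed orientation of $T^3\times S^1$,

$$\sigma(\rho_\lambda)=\bar\lambda,\qquad \nu(\rho_\lambda)=\chi\cdot\lambda.\tag{B1}$$

*Double flips.* Let $r$ act as $-1$ on two orthogonal summands $L_y$ and $L_{y'}$, and as $+1$ on their complement. The two glued lines have $w_1$ equal to $y+t$ and $y'+t$. Since also $r^2=1$,

$$\sigma(r)=y+y',\qquad \nu(r)=0.\tag{B2}$$

Moreover, $\epsilon(g)=0$ whenever $g$ preserves a line subbundle. The glued bundle then has a line summand. On a cover of degree at most two it has a nowhere vanishing section, so its Euler number is zero.

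**Lemma 2.** *For an Euler pair, $\mathcal G(E)$ consists of the $\rho_\lambda$. For a twisted pair, $\mathcal G(E)=\{\pm1\}$. Now let $E$ have rank $p\ge3$ and $s=w_2(E)$. For $d=2$, $\sigma:\mathcal G(E)\to\mathbb Z_2^2$ is an isomorphism. For $d=3$, the invariants identify*

$$\mathcal G(E)\cong\begin{cases}\{(\sigma,\nu):\ \nu\equiv s\cdot\sigma\}&p=3,\\ \{(\sigma,\nu,\epsilon):\ \nu+\epsilon\equiv s\cdot\sigma\}&p=4,\ E\text{ orientable},\\ \mathbb Z_2^3\oplus\mathbb Z&\text{otherwise,}\end{cases}\tag{B3}$$

*where $\nu,\epsilon\in\mathbb Z$ and the congruences are modulo 2.*

*Proof.* In rank two, automorphisms of determinant one are sections of a bundle of circle groups. Their homotopy classes form the group $H^1(T^d;\mathbb Z^z)$. For $z=0$ this is $\mathbb Z^d$, represented by the $\rho_\lambda$. For $z\neq0$ it is $\mathbb Z_2$ by Eq. (A1). The field $-1$ is then its nontrivial element, since $\sigma(-1)=z$ by Eq. (B2).

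Let $p\ge3$. Rotations of the plane $P$ in Lemma 1(c) realize every $\sigma$, with $\nu\equiv s\cdot\sigma$ and $\epsilon=0$. It remains to determine the subgroup with $\sigma=0$.

Give the torus its standard cell structure, and deform $g$ to the identity at the vertex. On the $j$th edge, $g$ defines an element of $\pi_1SO(p)=\mathbb Z_2$. This element equals $\sigma_j$, because inserting the nontrivial loop changes $w_2$ on the torus formed by that edge and $S^1$.

If $\sigma=0$, we can therefore deform $g$ to the identity on all edges. Since $\pi_2SO(p)=0$, we can do the same on all faces. This finishes the case $d=2$.

For $d=3$, $g$ is now supported in a ball and is described by an element of $\pi_3SO(p)$. Its invariants are the characteristic numbers of the corresponding bundle over $S^4$. These are known [21,23]:

- For $p=3$, the generator has $\nu=\pm2$.
- For $p\ge5$, the generator has $\nu=\pm1$.
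- For $p=4$, the elements are the maps $q\mapsto(v\mapsto q^hvq^j)$ on unit quaternions $q$, with $(h,j)\in\mathbb Z^2$. Up to overall signs, $\nu=h-j$ and $\epsilon=h+j$.

In each case the invariants are injective on $\pi_3SO(p)$. This proves Eq. (B3) except for non-orientable $E$ of rank four, where $\epsilon$ is not defined.

In that case, translate the ball around a loop that reverses the orientation of $E$. This homotopy conjugates the field by $v\mapsto\bar v$, which sends $(h,j)$ to $(-j,-h)$. Thus $(1,0)$ and $(0,-1)$ define the same class, and $(1,1)$ is trivial. The class then depends only on $\nu=h-j$, which takes all integer values. ∎

## Appendix C: Proof of the Theorem

### 1. Existence

Admissibility is necessary by Lemma 1 and the Whitney formula. Conversely, given admissible data, Lemma 1 provides bundles $E_i$ with those invariants. Their sum has rank $N\ge3$ and classes $(u,w)$, so it is isometric to $\mathcal V$ by Lemma 1(c). This gives the required splitting.

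In the exceptional case of Sec. II B, both relative signs occur. Indeed, $\mathcal V$ has a line summand, and flipping that line reverses the orientation of $\mathcal V$.

To obtain finite-range hopping, convolve $H$ over $\mathbb R^d$ with a narrow Fejér kernel. This preserves reality and Eq. (1), and approximates $H$ uniformly, so the gaps stay open. The kernel has a compactly supported Fourier transform, which cuts off the hopping range. This proves part 1.

### 2. Reduction to a quotient group

Fix a flattened $H$, and let $H'$ have the same band data. By Lemma 1 there are isometries $E_i\to E_i'$. Their sum $g$ satisfies $H'=gHg^\top$.

We can arrange $\det g=1$. If $Y\ne\emptyset$, some $E_i$ has a line summand, which we flip if necessary. If $Y=\emptyset$, all groups are Euler pairs with $\chi_i\neq0$. An isometry $E_i\to E'_i$ then reverses orientation exactly when $\chi_i'=-\chi_i$, so the sign convention of Sec. II B gives $\det g=1$. Conversely, every rotation field preserves the band data.

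Let $\mathcal K\subset\mathcal G(\mathcal V)$ consist of the classes of fields that preserve every $E_i$. Any path of splittings is generated by a path of rotation fields starting at the identity. To construct it, subdivide the path finely and compose the orthogonal polar factors of $\sum_i\Pi_i(\tau')\Pi_i(\tau)$, where $\Pi_i(\tau)$ are the projectors onto the groups.

It follows that $gHg^\top$ and $g'Hg'^\top$ are in the same phase exactly when $g'$ is homotopic to $gh$ for some $h$ preserving every $E_i$. Since $\mathcal G(\mathcal V)$ is abelian by Lemma 2, the phases with the band data of $H$ form the group

$$A=\mathcal G(\mathcal V)/\mathcal K.$$

### 3. Generators of $\mathcal K$

An Euler pair with $\chi_i\ne0$ has no orientation-reversing automorphism, since one would force $\chi_i=-\chi_i$. By Lemma 1, every other group contains a line $L_y$ for each of its markers $y$, and flipping that line reverses the orientation of the group. Hence $\mathcal K$ is generated by the groups $\mathcal G(E_i)$ and by double flips of marker lines in different groups.

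By Eq. (B2), these double flips and the elements $-1$ of twisted pairs generate (K1). Lemma 2 and Eq. (B1) give (K2), (K3) and (K4).

For $N=4$ and $u=0$, every generator preserves a line and so has $\epsilon=0$, except for the plane rotations when there are two Euler pairs. For those, the Euler class of the glued bundle is $(\chi_1+\lambda_1\wedge t)\wedge(\chi_2+\lambda_2\wedge t)$, so

$$\epsilon=\chi_2\cdot\lambda_1+\chi_1\cdot\lambda_2.\tag{C1}$$

The invariants are injective on $\mathcal G(\mathcal V)$ by Lemma 2. This proves part 2.

### 4. Evaluation of the quotient

For $d=2$, each of (K2)–(K4) exhausts $\mathbb Z_2^2$. If none is present, only (K1) remains and $A=\mathbb Z_2^2/D$.

For $d=3$ we use Eq. (B3) with $s=w$. If $\mathcal K$ realizes every $\sigma$, the quotient can be computed within the subgroup $\sigma=0$. This applies whenever there is an Euler pair.

*Rows 1 and 4.* Here $\mathcal G(\mathcal V)=\mathbb Z_2^3\oplus\mathbb Z$. In row 1, (K4) is the whole group. In row 4, only (K1) is present.

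*Row 2.* A triple with class $s$ generates the kernel of the map $(\sigma,\nu)\mapsto\nu+s\cdot\sigma$ modulo 2. Thus $A=\mathbb Z_2$ if all other generators lie in this kernel, and $A=0$ otherwise. For (K1) the condition is $s\cdot D=0$. For (K2) and (K3) it is $s_i=s$.

*Row 3.* Take rotations $\lambda_1,\dots,\lambda_r$ of the Euler pairs, and let $\lambda=\sum_i\lambda_i$. An element of (K1) can cancel their total $\sigma$ exactly when $\bar\lambda\in D$. The remaining invariant is

$$\nu=\chi_1\cdot\lambda+\sum_{i>1}(\chi_i-\chi_1)\cdot\lambda_i ,$$

where $\lambda,\lambda_2,\dots,\lambda_r$ are independent. These values form a subgroup $n\mathbb Z$.

All of them are multiples of $c$. Even vectors $\lambda$ are allowed, so $n$ divides the components of $2\chi_1$, and hence those of every $2\chi_i$. Therefore $c\mid n\mid2c$. We have $n=2c$ exactly when all the values are divisible by $2c$, which is the condition in Eq. (7).

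*Row 5.* The subgroup $\sigma=0$ is now $\nu\in2\mathbb Z$. If $\chi\ne0$ there is only one marker, so $D=0$, and $\mathcal K$ contributes $\nu\in2(\gcd\chi)\mathbb Z$. The same formula holds for $\chi=0$. The quotient is $\mathbb Z_{\gcd\chi}$.

*Rows 6 and 10.* Here $\mathcal V$ is the sum of the marker lines $L_{y_\alpha}$. In row 10, $u=0$ gives $y_4=y_1+y_2+y_3$. In both rows it follows that

$$D=\operatorname{span}(y_1+y_2,\ y_1+y_3),\qquad w=(y_1+y_2)\wedge(y_1+y_3).$$

Only (K1) is present. If $w=0$, Eq. (B3) is the direct sum of $\mathbb Z_2^3$ and a free group of rank one or two, which gives the stated result.

If $w\ne0$, then $D=\{\sigma:w\cdot\sigma=0\}$. In row 6, $\nu$ maps $\mathcal G(\mathcal V)$ onto $\mathbb Z$ with kernel exactly (K1). In row 10, $(\nu,\epsilon)$ maps it onto $\mathbb Z^2$ with the same kernel.

*Row 7.* The triple and the single have equal Zak vectors, so the triple has $s=w$. Then $\mathcal K$ is the kernel of $\epsilon$, and $A\cong\mathbb Z$.

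*Row 8.* On the subgroup $\sigma=0$, the integers $(\nu\pm\epsilon)/2$ are free coordinates. Here $D=0$, so an element of $\mathcal K$ has $\sigma=0$ exactly when $\mu_\pm=(\lambda_1\pm\lambda_2)/2$ are integer vectors. Equations (B1) and (C1) give

$$(\nu\pm\epsilon)/2=(\chi_1\pm\chi_2)\cdot\mu_\pm .$$

The vectors $\mu_+$ and $\mu_-$ are independent, which gives the two cyclic factors.

*Row 9.* Because $u=0$, the other two bands are singles with equal Zak vectors. Hence $D=0$ unless $\chi=0$. The elements of $\mathcal K$ with $\sigma=0$ have $\epsilon=0$ and $\nu\in2(\gcd\chi)\mathbb Z$. In the coordinates of row 8,

$$A=\mathbb Z^2/\langle(\gcd\chi,\gcd\chi)\rangle\cong\mathbb Z\oplus\mathbb Z_{\gcd\chi}.$$

This proves part 3. ∎
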